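\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\twr}{\operatorname{twr}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{Tower-Type Lower Bounds for Product Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product Ramsey number $R(k_1,\ldots,k_d;q)$ is the least $N$ for which every $q$-coloring of $\binom{[N]}{k_1}\times\cdots\times\binom{[N]}{k_d}$ has a monochromatic box with sides $k_1+1,\ldots,k_d+1$. Treating one factor at a time bounds it by a tower in $q$ of height $k_1+\cdots+k_d-d+1$, while the classical lower bound has height only $\max_i k_i$.

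We prove that the heights of the factors do accumulate. For two factors the height is at least $\lfloor(2k_1+2k_2+1)/3\rfloor$, and for $d$ factors it is at least $\sum_i\lfloor k_i/2\rfloor/\log_2(d+1)$. In particular, $R(2,2;q)$ is doubly exponential in a power of $q$. We also show that a two-factor configuration stops the shift graph method at height $k/2$, both for the Ramsey number $r_k(k+1,k+1)$ and for colorings of $k$-sets in which every $(k+1)$-set receives three colors. For the second problem our construction reaches height $2k/3-O(1)$. The tower height of $r_k(k+1,k+1)$ itself remains open.
\end{abstract}

\section{Introduction}
Let $[N]=\{1,\ldots,N\}$, and let $\binom{A}{k}$ be the family of $k$-subsets of a set $A$. Put $\twr_1(x)=x$ and $\twr_{h+1}(x)=2^{\twr_h(x)}$; we call $h$ the \emph{height} of $\twr_h$. The \emph{Ramsey number} $r_k(k+1,k+1)$ is the least $N$ for which every two-coloring of $\binom{[N]}{k}$ has a monochromatic $(k+1)$-set. Fox asked how fast it grows (see \cite{BDHLW}).

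The argument of Erd\H{o}s and Rado \cite{ER} bounds $r_k(k+1,k+1)$ by a tower of twos of height $k+O(1)$. Pudl\'ak, R\"odl, and Wesley \cite{PRW} proved a lower bound of height $k/4-O(1)$ and conjectured that $k-O(1)$ is correct. Bai, Du, Hu, Liu, and Wang \cite{BDHLW} reached $k/2-O(1)$, and suggested that the same method might go further.

Both lower bounds use the \emph{shift graph} $\Sh(N,\ell)$. Its vertices are the $\ell$-subsets of $[N]$, and $\{x_1,\ldots,x_\ell\}$ is adjacent to $\{x_2,\ldots,x_{\ell+1}\}$ whenever $x_1<\cdots<x_{\ell+1}$. This graph is $3$-colorable for $N$ as large as a tower of height $\ell-O(1)$. The construction in \cite{BDHLW} cuts a $k$-set into two halves and applies a proper coloring of a shift graph inside each. Each half reaches the full height without help from the other. To do better one needs the two halves to cooperate, so that their heights add up. This is a question about the product Ramsey theorem \cite{GRS}.
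\medskip

For positive integers $k_1,\ldots,k_d$ and $q$, the \emph{product Ramsey number} $R(k_1,\ldots,k_d;q)$ is the least $N$ with the following property. For every $q$-coloring of $\binom{[N]}{k_1}\times\cdots\times\binom{[N]}{k_d}$, there are sets $A_i\subseteq[N]$ with $|A_i|=k_i+1$ such that the \emph{box} $\binom{A_1}{k_1}\times\cdots\times\binom{A_d}{k_d}$ is monochromatic. A lower bound for these smallest boxes holds for all larger ones as well. For fixed $k_1,\ldots,k_d$ and large $q$, the standard estimates are
\begin{equation}\label{classical}
\twr_{\max_i k_i}(q^{c})\le R(k_1,\ldots,k_d;q)\le \twr_{k_1+\cdots+k_d-d+1}(q^{C}),
\end{equation}
where $c,C>0$ do not depend on $q$. The lower bound applies the Erd\H{o}s--Hajnal coloring of a shift graph \cite{EH} to a single factor. For the upper bound, assign to each $k_d$-set a monochromatic box in the first $d-1$ factors together with its color, and apply the Erd\H{o}s--Rado bound to this assignment.

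Such an iteration can be very wasteful. For edge colorings of Cartesian products of cliques it also gives a tower whose height grows with the dimension, yet Gir\~ao, Kronenberg, and Scott \cite{GKS} obtained a doubly exponential bound in every dimension. We have found no lower bound in the literature whose height exceeds the one in \eqref{classical}.

\begin{problem}
Do the heights of the factors accumulate in the product Ramsey theorem?
\end{problem}

Our main result is that they do, up to a factor $3/2$ when $d=2$ and a factor $O(\log d)$ in general.

\begin{theorem}\label{main}
Let $k_1,\ldots,k_d$ be positive integers, not all equal to $1$. Suppose that
\[
\textup{(a)}\ \ d=2\ \text{ and }\ h=\left\lfloor\frac{2k_1+2k_2+1}{3}\right\rfloor,
\qquad\text{or}\qquad
\textup{(b)}\ \ h=1+\left\lceil\frac{\sum_{i=1}^d\lfloor k_i/2\rfloor}{\lfloor\log_2(d+1)\rfloor}\right\rceil .
\]
Then there is $c>0$ such that $R(k_1,\ldots,k_d;q)>\twr_h(q^c)$ for all sufficiently large $q$.
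\end{theorem}

For $d$ factors of the same uniformity $k\ge2$, the height therefore lies between $\Omega(dk/\log d)$ and $dk$, whereas the lower bound in \eqref{classical} has height $k$. For pairs in two factors the heights match, and $R(2,2;q)=2^{2^{q^{\Theta(1)}}}$.
\medskip

We now return to $(k+1)$-sets. Following Conlon, Fox, Lee, and Sudakov \cite{CFLS}, let $F_k(q,p,t)$ be the least $N$ for which every $q$-coloring of $\binom{[N]}{k}$ has a $p$-set receiving fewer than $t$ colors. This is the hypergraph form of the Erd\H{o}s--Gy\'arf\'as problem, and $r_k(k+1,k+1)=F_k(2,k+1,2)$. The first stage of the construction in \cite{BDHLW}, which records the shift colors of the two halves, gives every $(k+1)$-set at least three colors. In this way one gets a lower bound of height $\lfloor k/2\rfloor$ for $F_k(q,k+1,3)$. The recursive upper bound in \cite{CFLS} has height $k-1$. Our construction raises the lower bound.

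\begin{theorem}\label{three}
For every $k\ge4$ there is $c>0$ such that, for all sufficiently large $q$,
\[
F_k(q,k+1,3)>\twr_{\lfloor(2k-5)/3\rfloor}(q^c).
\]
\end{theorem}

The last result shows that the shift graph method cannot give this. Let $\phi$ be a coloring of $\binom{[N]}{\ell}$, where $\ell\le k$. The \emph{$\phi$-pattern} of a set $X=\{x_1<\cdots<x_k\}$ is the map that sends $I\in\binom{[k]}{\ell}$ to $\phi(\{x_i:i\in I\})$. A coloring of $k$-sets is \emph{derived from $\phi$} if the color of each set depends only on its $\phi$-pattern. The colorings in \cite{BDHLW,PRW} are of this kind, and the proofs there apply to every proper $3$-coloring $\phi$ of every $\Sh(N,\ell)$.

\begin{theorem}\label{barrier}
Let $k/2<\ell\le k$ and $N=2k-\ell+2$. There is a proper $3$-coloring $\phi$ of $\Sh(N,\ell)$ such that every coloring of $\binom{[N]}{k}$ derived from $\phi$ has a $(k+1)$-set with at most two colors, and every two-coloring derived from $\phi$ has a monochromatic $(k+1)$-set.
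\end{theorem}

Thus an argument that uses only the properness of $\phi$ can improve the value $\ell=\lfloor k/2\rfloor-2$ of \cite{BDHLW} by at most $2$. Theorem~\ref{three} passes this barrier for the three-color problem. We have not been able to pass it for $r_k(k+1,k+1)$, and we do not improve the bound of \cite{BDHLW} for that number.

\section{The limit of the shift graph method}\label{sec:barrier}
The following configuration is the obstruction.

\begin{lemma}\label{config}
Let $0\le j<k$, and let $A,B$ be disjoint sets with $|A|=k+1$ and $|B|=k-j$. Let $\chi$ be a coloring of $\binom{A\cup B}{k}$ such that $\chi(X)$ depends only on $X\cap A$, and all $X$ with $|X\cap A|=j$ have the same color. Then some $(k+1)$-set receives at most two colors. If $\chi$ is a two-coloring, then some $(k+1)$-set is monochromatic.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{config}]
Take $S\in\binom{A}{j+1}$. The $k$-subsets of $S\cup B$ that omit a point of $S$ share one color, and so do those that omit a point of $B$. This proves the first assertion.

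Now suppose that $\chi$ is a two-coloring with no monochromatic $(k+1)$-set. We show by induction on $i=j,\ldots,k$ that all $X$ with $|X\cap A|=i$ have the same color. Suppose that they are all red for some $i<k$, and take $S\in\binom{A}{i+1}$ and $T\in\binom{B}{k-i}$. Omitting a point of $S$ from $S\cup T$ leaves a red set, so omitting some point of $T$ leaves a blue set. Hence every $X$ with $X\cap A=S$ is blue. As $S$ was arbitrary, the induction step is complete. The case $i=k$ says that $A$ is monochromatic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
Let $A=[k+1]$ and $B=[N]\setminus A$. Then $|A|\le2\ell$ and $|B|=k-\ell+1\le\ell$. For $Z\in\binom{[N]}{\ell}$, put
\[
\phi(Z)=\begin{cases}
|Z\cap[\ell]|\bmod 2 & \text{if } Z\subseteq A,\\
2 & \text{if } |Z\cap B| \text{ is odd},\\
0 & \text{if } |Z\cap B| \text{ is even and positive}.
\end{cases}
\]
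Consider the edge of $\Sh(N,\ell)$ given by $x_1<\cdots<x_{\ell+1}$. If $x_{\ell+1}\in A$, then $x_1\le\ell<x_{\ell+1}$, so $|Z\cap[\ell]|$ changes by one along the edge. If $x_{\ell+1}\in B$, then $x_1\in A$ because $|B|\le\ell$. In this case $|Z\cap B|$ changes by one, and exactly one end of the edge has color $2$. So $\phi$ is proper.

The $\phi$-pattern of a $k$-set $X$ depends only on $X\cap A$. It is the same for all $X$ with $|X\cap A|=\ell-1$, since these sets have no $\ell$-subset inside $A$. Lemma~\ref{config} with $j=\ell-1$ completes the proof.
\end{proof}

\section{A stepping-up construction for products}\label{sec:construction}
In the Erd\H{o}s--Hajnal stepping-up method \cite{EHR,GRS}, one gives up an element of a set in order to relabel its other elements from a logarithmically smaller range. Doing this in every factor separately only gives height $\max_i k_i$. We add a second operation, in which two elements given up by one factor relabel another factor at no cost to the latter.

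\subsection{Two ways of relabeling}
Let $V=\{0,\ldots,2^m-1\}$, where $m\ge1$. For distinct $a,b\in V$, let $\delta(a,b)\in\{0,\ldots,m-1\}$ be the position of the most significant binary digit in which they differ, and put $\delta(a,a)=0$. The following is standard \cite{GRS}.

\begin{fact}\label{delta}
If $a<b<c$ or $a>b>c$, then $\delta(a,b)\ne\delta(b,c)$ and $\delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}$.
\end{fact}

The second operation comes from the next lemma. In the language of \cite{CFLS}, it is a coloring of a grid with no alternating rectangle, a problem that originates in Shelah's cube lemma \cite{Shelah}. We need the number of colors to be polynomial in $m$. The colorings in \cite{CFLS} use more than this, so we give a full proof.

\begin{lemma}\label{grid}
There is a map $\pi:V^3\to\{0,\ldots,(10m)^3-1\}$ such that, for all $a\ne a'$ and $b\ne b'$ in $V$,
\[
\pi(a,a',b)\ne\pi(a,a',b')\qquad\text{or}\qquad\pi(b,b',a)\ne\pi(b,b',a').
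\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{grid}]
Let $H=3m+2$. For every binary word $w$ of length less than $H$, independently choose a uniformly random function $g_w:V\to\mathbb F_2$. We say that $w$ \emph{separates} $a,a'$ if $g_w(a)\ne g_w(a')$.

For $a,b\in V$, define a sequence of words $P(a,b)=(w_0,\ldots,w_{H-1})$ as follows. The word $w_0$ is empty, and $w_{i+1}$ is $w_i$ followed by the digit $g_{w_i}(a)+g_{w_i}(b)$. Note that $P(a,b)=P(b,a)$. For $a\ne a'$, let $T(a,a')$ be the set of words of length less than $H$ that have no proper prefix separating $a,a'$. We claim that the functions $g_w$ can be chosen so that, for all $a\ne a'$ and all $b$,
\begin{itemize}
\item[(i)] some word of $P(a,b)$ separates $a,a'$;
\item[(ii)] $|T(a,a')|\le4H^3$.
\end{itemize}
The word $w_i$ is determined by the functions $g_w$ with $|w|<i$. Given these functions, it separates $a,a'$ with probability $1/2$. Thus (i) fails for some triple with probability at most $2^{3m}2^{-H}=1/4$. The set $T(a,a')$ is a critical branching process cut off after $H$ generations, and Step 1 of the Appendix shows that $\Pr(|T(a,a')|>4H^3)\le2e^{-H}$. Thus (ii) fails for some pair with probability at most $2^{2m+1}e^{-H}\le1/4$. This proves the claim.

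Fix such a choice, and fix an ordering of each set $T(a,a')$. For $a\ne a'$, let $w$ be the first word of $P(a,b)$ that separates $a,a'$. Then $w\in T(a,a')$, and we put
\[
\pi(a,a',b)=\bigl(\text{the position of $w$ in $T(a,a')$},\ g_w(b)\bigr).
\]
There are at most $8H^3\le(10m)^3$ such pairs, which we encode as integers in the required range. We also put $\pi(a,a,b)=0$.

Now let $a\ne a'$ and $b\ne b'$, and let $w$ be the first word of $P(a,b)$ that separates $a,a'$ or $b,b'$. By symmetry we may assume that $w$ separates $b,b'$. The sequences $P(a,b)$ and $P(a,b')$ agree up to and including $w$, and no word before $w$ separates $a,a'$. If $w$ separates $a,a'$, then $\pi(a,a',b)$ and $\pi(a,a',b')$ differ in the second coordinate. Otherwise the two sequences append different digits to $w$, and they have no later word in common. Their first words separating $a,a'$ are then distinct members of $T(a,a')$, so the first coordinates differ.
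\end{proof}

\subsection{The coloring}
Fix integers $L\ge0$ and $n\ge680^3$. Put $N_0=n$ and
\[
N_j=2^{\lfloor N_{j-1}^{1/3}/10\rfloor}\quad(1\le j\le L),\qquad V_j=\{0,\ldots,N_j-1\}\quad(0\le j\le L).
\]
Step 2 of the Appendix verifies that
\begin{equation}\label{growth}
N_L\ge\twr_{L+1}\bigl(n^{1/3}/40\bigr).
\end{equation}
For each $1\le j\le L$, the previous subsection gives maps $\delta:V_j^2\to V_{j-1}$ and $\pi:V_j^3\to V_{j-1}$. We omit the index $j$ from their names. Our coloring records the outcome of every computation that can be built from these maps.

\begin{definition}
A \emph{term of level $L$} is a variable ranging over $V_L$. For $1\le j\le L$, a \emph{term of level $j-1$} is an expression $\delta(s,t)$ or $\pi(s,t,u)$, where $s,t,u$ are terms of level $j$. A \emph{test} is either a term of level $0$, or an expression $\operatorname{sgn}(s-t)$, where $s,t$ are terms of the same level. The \emph{type} of a sequence $(x_1,\ldots,x_K)\in V_L^K$ is the list of the values taken at this sequence by all tests in $K$ given variables.
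\end{definition}

A term of level $j$ takes values in $V_j$, so every test takes at most $n$ values. The number $M$ of tests depends only on $K$ and $L$. Hence there are at most $n^M$ types.

The type of a tuple of sets $(X_1,\ldots,X_d)$ is the type of the sequence obtained by listing $X_1,\ldots,X_d$ in turn, each in increasing order. A tuple $(A_1,\ldots,A_d)$ of nonempty subsets of $V_L$ is \emph{homogeneous} if all members of $\prod_i\binom{A_i}{|A_i|-1}$ have the same type. Theorems~\ref{main} and~\ref{three} both follow from the next statement.

\begin{theorem}\label{homog}
Let $(A_1,\ldots,A_d)$ be homogeneous, and put $k_i=|A_i|-1\ge0$.
\begin{itemize}
\item[\textup{(a)}] If $d=2$, then $2(k_1+k_2)<3L+2$.
\item[\textup{(b)}] If $L\ge1$, then $\sum_i\lfloor k_i/2\rfloor\le(L-1)\lfloor\log_2(d+1)\rfloor$.
\end{itemize}
\end{theorem}

\subsection{Homogeneous tuples}
Throughout this subsection $(A_1,\ldots,A_d)$ is homogeneous. We regard the sets $A_i$ as lying in disjoint copies of $V_L$.

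\begin{definition}
A \emph{state} is a tuple $(I_1,\ldots,I_d)$, where $I_i$ is a nonempty set of consecutive elements of $A_i$. The elements of the sets $A_i\setminus I_i$ are \emph{frozen}, and the \emph{slack} of $I_i$ is $\kappa_i=|I_i|-1$. A \emph{labeling of level $j$} of $I_i$ is an injective map $\lambda:I_i\to V_j$ of the form $\lambda(x)=t(x,\mathbf p)$, where $t$ is a term of level $j$ and $\mathbf p$ is a sequence of frozen elements.
\end{definition}

In the \emph{initial state} we have $I_i=A_i$, and the identity map is a labeling of level $L$ of each $I_i$. When further elements are frozen, the restriction of a labeling is still a labeling.

\begin{observation}\label{invariant}
Fix a state and integers $0\le u_i\le\kappa_i$. Substitute fixed frozen elements for some variables of a test, and substitute the entries of $\mathbf x_1,\ldots,\mathbf x_d$ for the others, where $\mathbf x_i$ is an increasing $u_i$-tuple from $I_i$. Then the value of the test does not depend on $\mathbf x_1,\ldots,\mathbf x_d$.
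\end{observation}

\begin{proof}[Proof of Observation~\ref{invariant}]
Every $\mathbf x_i$ can be turned into the tuple of the last $u_i$ elements of $I_i$ by repeatedly replacing an entry $x$ with its successor $x'\in I_i$, where $x'$ is not already an entry. So it is enough to consider one such replacement. Put $X_i=A_i\setminus\{x'\}$ and $X_i'=A_i\setminus\{x\}$. The position of $x$ in $X_i$ equals that of $x'$ in $X_i'$, and every other element has the same position in both sets. For $r\ne i$, let $X_r=X_r'$ be obtained from $A_r$ by deleting an element of $I_r$ that does not occur in $\mathbf x_r$. Such an element exists because $u_r\le\kappa_r$. The values before and after the replacement are the same entry of the types of $(X_1,\ldots,X_d)$ and $(X_1',\ldots,X_d')$, and these types are equal.
\end{proof}

The first lemma is the usual stepping-up step.

\begin{lemma}\label{pivot}
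Let $\lambda$ be a labeling of level $j\ge1$ of $I_i$, where $\kappa_i\ge1$. Then there is $p\in\{\min I_i,\max I_i\}$ such that $x\mapsto\delta(\lambda(p),\lambda(x))$ is injective on $I_i\setminus\{p\}$. Once $p$ is frozen, this map is a labeling of level $j-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{pivot}]
The case $\kappa_i=1$ is trivial, so let $\kappa_i\ge2$. Observation~\ref{invariant}, applied to $\operatorname{sgn}(\lambda(x)-\lambda(y))$, shows that $\lambda$ is strictly monotone. Write $D(x,y)=\delta(\lambda(x),\lambda(y))$. For $x<y<z$ in $I_i$, Fact~\ref{delta} gives $D(x,y)\ne D(y,z)$ and $D(x,z)=\max\{D(x,y),D(y,z)\}$.

The sign of $D(x,y)-D(y,z)$ is the same for all such triples. Indeed, there is only one triple if $\kappa_i=2$, and Observation~\ref{invariant} applies if $\kappa_i\ge3$. If the sign is negative, then $D(x,y)<D(x,z)$ for all $x<y<z$, and we take $p=\min I_i$. If it is positive, then $D(x,z)>D(y,z)$ for all $x<y<z$, and we take $p=\max I_i$.
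\end{proof}

\begin{observation}\label{slack}
If $I_i$ has a labeling of level $j$, then $\kappa_i\le j$.
\end{observation}

\begin{proof}[Proof of Observation~\ref{slack}]
Otherwise $j$ applications of Lemma~\ref{pivot} give a labeling of level $0$ of a set of slack at least $1$. A term of level $0$ is a test, so this labeling is constant by Observation~\ref{invariant}. This contradicts injectivity.
\end{proof}

Let $\lambda_i,\lambda_r$ be labelings of the same level $j\ge1$ of $I_i,I_r$, where $i\ne r$. We write $i\to r$ if, for all $a<a'$ in $I_i$, the map
\begin{equation}\label{relabel}
x\mapsto\pi\bigl(\lambda_i(a),\lambda_i(a'),\lambda_r(x)\bigr)
\end{equation}
is injective on $I_r$. In that case, as soon as any two elements $a<a'$ of $I_i$ are frozen, \eqref{relabel} is a labeling of level $j-1$ of the whole of $I_r$.

\begin{lemma}\label{tournament}
If $\kappa_i,\kappa_r\ge2$, then $i\to r$ or $r\to i$.
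\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tournament}]
Take $a<a'$ in $I_i$ and $b<b'$ in $I_r$. We have $\lambda_i(a)\ne\lambda_i(a')$ and $\lambda_r(b)\ne\lambda_r(b')$. By Lemma~\ref{grid} and symmetry, we may assume that
\[
\operatorname{sgn}\Bigl(\pi\bigl(\lambda_i(a),\lambda_i(a'),\lambda_r(b)\bigr)-\pi\bigl(\lambda_i(a),\lambda_i(a'),\lambda_r(b')\bigr)\Bigr)\ne0 .
\]
The left side is a test. By Observation~\ref{invariant}, it is nonzero for all $a<a'$ in $I_i$ and all $b<b'$ in $I_r$. Thus $i\to r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homog}]
(a) Suppose that $2(k_1+k_2)\ge3L+2$. Let $j\ge0$ be minimal such that, in some state, both $I_1$ and $I_2$ have labelings of level $j$ and
\begin{equation}\label{potential}
2(\kappa_1+\kappa_2)\ge3j+2.
\end{equation}
The initial state shows that such a $j$ exists. By Observation~\ref{slack} we have $\kappa_1,\kappa_2\le j$. Together with \eqref{potential}, this gives $2j\ge2\kappa_i\ge j+2$ for $i=1,2$. Hence $j\ge2$ and $\kappa_1,\kappa_2\ge2$. By Lemma~\ref{tournament} we may assume that $1\to2$.

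Apply Lemma~\ref{pivot} twice to $I_1$. This freezes two of its elements, say $a<a'$, and gives a labeling of level $j-2$ of the remaining ones. Now \eqref{relabel}, formed with $a,a'$ and the labelings of level $j$, is a labeling of level $j-1$ of $I_2$. One application of Lemma~\ref{pivot} to this labeling freezes an element of $I_2$ and gives a labeling of level $j-2$. Both sides of \eqref{potential} have dropped by $6$, contrary to the minimality of $j$.

(b) Put $\rho=\lfloor\log_2(d+1)\rfloor$, and call an index $i$ \emph{active} if $\kappa_i\ge2$. Suppose that $I_i$ has a labeling of level $j\ge1$ for every active $i$. We construct a state in which the same holds at level $j-1$, and in which $\sum_i\lfloor\kappa_i/2\rfloor$ has decreased by at most $\rho$.

By Lemma~\ref{tournament}, any two active indices are joined by an arrow. Hence, among any $s\ge1$ active indices, one sends arrows to at least $(s-1)/2$ of the others. Select this index, delete it and the indices to which it sends arrows, and repeat. Each selection reduces $s+1$ by a factor of at least $2$. We obtain a set $E$ of at most $\rho$ active indices such that every active $r\notin E$ satisfies $i\to r$ for some $i\in E$.

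For each $i\in E$, apply Lemma~\ref{pivot} to $I_i$, and then also freeze the smallest remaining element of $I_i$. This leaves a nonempty set with a labeling of level $j-1$, and it lowers $\lfloor\kappa_i/2\rfloor$ by one. For each active $r\notin E$, choose $i\in E$ with $i\to r$, and relabel $I_r$ by \eqref{relabel}, using the two elements just frozen in $I_i$. This is the required state.

Starting from the initial state, perform this step $L-1$ times. Every index that is still active then has a labeling of level $1$, so by Observation~\ref{slack} there is no such index. Thus $\sum_i\lfloor\kappa_i/2\rfloor$ has dropped to $0$, and its initial value was at most $(L-1)\rho$.
\end{proof}

\section{The lower bounds}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=h-1$, and let $M$ be the number of tests in $k_1+\cdots+k_d$ variables. Put $n=\lfloor q^{1/M}\rfloor$, which is at least $680^3$ for large $q$. Color each member of $\prod_i\binom{V_L}{k_i}$ by its type. This uses at most $q$ colors, and a monochromatic box gives a homogeneous tuple with $|A_i|=k_i+1$.

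In case (a) we have $3L+2\le2(k_1+k_2)$. In case (b) we have $L\ge1$ and $(L-1)\lfloor\log_2(d+1)\rfloor<\sum_i\lfloor k_i/2\rfloor$. In both cases Theorem~\ref{homog} shows that there is no monochromatic box. By \eqref{growth},
\[
R(k_1,\ldots,k_d;q)>N_L\ge\twr_h\bigl(n^{1/3}/40\bigr)\ge\twr_h\bigl(q^{1/(4M)}\bigr)
\]
for all sufficiently large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $L=\lfloor(2k-8)/3\rfloor$, let $M$ be the number of tests in $k$ variables, and put $n=\lfloor q^{1/M}\rfloor$. Color each $k$-subset of $V_L$ by its type. By \eqref{growth}, it suffices to show that every $(k+1)$-set receives at least three colors.

Suppose that $Y=\{y_0<\cdots<y_k\}$ receives at most two, and write $Y_i=Y\setminus\{y_i\}$. There is $s\in[k]$ such that every color on $Y$ is the color of $Y_{s-1}$ or of $Y_s$. Listed in increasing order, these two sets differ only in position $s$. Consequently, every test that does not involve the $s$-th variable takes the same value on all of $Y_0,\ldots,Y_k$.

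Put $A_1=\{y_0,\ldots,y_{s-2}\}$ and $A_2=\{y_{s+1},\ldots,y_k\}$. Position $s$ of each $Y_i$ is occupied by $y_{s-1}$ or $y_s$, and so never by an element of $A_1\cup A_2$. Let $y_{i-1},y_i\in A_1$ and $X_2\subseteq A_2$. The set $(A_1\setminus\{y_{i-1}\})\cup X_2$ occupies the same positions in $Y_{i-1}$ as the set $(A_1\setminus\{y_i\})\cup X_2$ does in $Y_i$. None of these positions is $s$, so the two sets have the same type. The same argument applies with $A_1$ and $A_2$ exchanged.

If both sets are nonempty, it follows that $(A_1,A_2)$ is homogeneous, with $k_1+k_2=k-3$. If one of them is empty, we replace it by an arbitrary one-element set and obtain a homogeneous pair with $k_1+k_2=k-2$. In either case $2(k_1+k_2)\ge2k-6\ge3L+2$, which contradicts Theorem~\ref{homog}(a).
\end{proof}

\section{Concluding remarks}
By Lemma~\ref{config}, every lower bound construction for $r_k(k+1,k+1)$ must avoid the configuration described there. The coloring in Theorem~\ref{three} avoids it up to height $2k/3-O(1)$. However, it uses many colors, and we do not know how to merge them into two. The merging in \cite{BDHLW} relies on the two halves of a $k$-set being colored independently, and our gain comes from giving up that independence.

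The factor $2/3$ has a single source. Relabeling the second factor by one level freezes two elements of the first, so two levels cost three elements in all. We do not know whether this loss is necessary.

\begin{problem}
Is the tower height of $R(k,k;q)$ equal to $(2-o(1))k$ as $k\to\infty$? Can the factor $\log_2(d+1)$ in Theorem~\ref{main}(b) be replaced by a constant?
\end{problem}

\section*{Appendix}
\subsection*{Verification of two estimates}

\noindent\textit{Step 1: the size of $T(a,a')$.}
Fix $a\ne a'$, and let $Z_i$ be the number of words in $T(a,a')$ of length less than $i$. Then $Z_0=0$ and $Z_H=|T(a,a')|$. The empty word separates $a,a'$ with probability $1/2$, and in that case $Z_{i+1}=1$. Otherwise $Z_{i+1}$ is distributed as $1$ plus the sum of two independent copies of $Z_i$. Put $\theta=1/(4H^2)$ and $f_i=\mathbb E\,e^{\theta Z_i}$. Then
\[
f_0=1,\qquad f_{i+1}=e^{\theta}\,\frac{1+f_i^2}{2}\quad(0\le i<H).
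\]
We show by induction that $f_i\le1+i/H^2$ for $i\le H$. Suppose that $f_i\le1+x$, where $x=i/H^2\le1/H$. Since $H\ge5$, we have
\[
\frac{1+f_i^2}{2}\le1+x+\frac{1}{2H^2}\le\frac32
\qquad\text{and}\qquad e^\theta\le1+\frac1{3H^2}.
\]
Therefore $f_{i+1}\le1+x+\frac1{2H^2}+\frac32\cdot\frac1{3H^2}=1+(i+1)/H^2$. In particular $f_H\le2$, and Markov's inequality gives $\Pr(Z_H>4H^3)\le2e^{-4H^3\theta}=2e^{-H}$.

\medskip
\noindent\textit{Step 2: the growth of $N_j$.}
Suppose that $N_{j-1}\ge(40y)^3$ for some real $y\ge17$. Since $2^{16}\ge40^3$,
\[
N_j\ge2^{4y-1}\ge2^{16}\cdot2^{3y}\ge(40\cdot2^y)^3 .
\]
Starting from $y=n^{1/3}/40\ge17$, induction gives $N_j\ge\bigl(40\twr_{j+1}(n^{1/3}/40)\bigr)^3$ for $0\le j\le L$. This implies \eqref{growth}.

\end{document}
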